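\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tch}{\widetilde{\mathrm{ch}}}
\newcommand{\bt}{\mathrm{t}}
\newcommand{\tbt}{\tilde{\mathrm{t}}}
\newcommand{\hkr}{I_{\mathrm{HKR}}}
\newcommand{\Dp}{\mathrm D_{\mathrm{poly}}}
\newcommand{\dall}{\mathrm D(X)}
\newcommand{\dplus}{\mathrm D^{+}(X)}
\newcommand{\chplus}{\mathrm{Ch}^{+}(X)}
\newcommand{\End}{\mathcal E\mathit{nd}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title[The enveloping algebra of the shifted tangent bundle]
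{The enveloping algebra of the shifted tangent bundle from one power series identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth scheme over a field of characteristic $0$. Ramadoss computed the
product of polydifferential operators on $X$ in terms of the symmetrization map. He showed
that these operators form the universal enveloping algebra of $T_X[-1]$ in the derived
category, and he expressed the big Chern classes through the Chern character.

We derive all of these results from one lemma, whose proof is an identity between power
series in two commuting variables, and from the Leibniz rule for a composite of two vector
fields. The only substantial theorem quoted is that of Hochschild, Kostant and Rosenberg.

\medskip
\noindent\emph{Keywords:} polydifferential operators, Atiyah class, enveloping algebra,
big Chern classes.

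\noindent\emph{Mathematics subject classification:} 14F08, 16E40, 17B35.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline of main results}

This note gives short proofs of the five theorems of Ramadoss \cite{Ra}, whose numbering we
keep. The statements are not new.

Let $X$ be a smooth separated scheme over a field $K$ of characteristic $0$. Write
$U=\Dp^\bullet(X)$ for the complex of polydifferential operators, with cup product $m$, and
$L\subset U$ for the free Lie algebra on $\Dp^1(X)$. Let $I:\Sym L\to U$ be the
symmetrization map and $\mu$ the product of $\Sym L$. Let $\omega$ be the endomorphism of
$\Sym L\otimes L$ that removes one factor from $\Sym L$ and brackets it with the last
factor; see \eqref{omega}. Put
\[
\Theta=\mu\circ\frac{\omega}{1-e^{-\omega}} .
\]

\begin{thm}\label{t1}
In $\chplus$ there is a commutative square
\[
\begin{CD}
U\otimes L @>m>> U\\
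@A{I\otimes\id}AA @AA{I}A\\
\Sym L\otimes L @>\Theta>> \Sym L .
\end{CD}
\]
\end{thm}

Put $\fg=T_X[-1]$. Vector fields are differential operators, so there are inclusions
$\beta:\fg\to L$ and $\iota:\fg\to U$. The Atiyah class of $T_X$ is a morphism
$\alpha:\fg\otimes\fg\to\fg$ in $\dplus$.

\begin{thm}\label{t2}
The map $\beta$ is a quasi-isomorphism, and
$\beta\circ\alpha=[\,,]\circ(\beta\otimes\beta)$ in $\dplus$.
\end{thm}

Let $\hkr:\Sym\fg\to U$ be the Hochschild--Kostant--Rosenberg (HKR) map, and let
$\Theta_\fg$ be defined like $\Theta$, with $(\fg,\alpha)$ in place of $L$.

\begin{cor}\label{c1}
In $\dplus$ we have $m\circ(\hkr\otimes\iota)=\hkr\circ\Theta_\fg$.
\end{cor}

\begin{thm}\label{t3}
The algebra $U$, with the morphism $\iota$, is the universal enveloping algebra of $\fg$ in
$\dplus$. That is, $\iota$ preserves brackets, and every bracket-preserving morphism
$f:\fg\to A$ to an algebra in $\dplus$ equals $\bar f\circ\iota$ for a unique morphism of
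algebras $\bar f:U\to A$.
\end{thm}

In \cite{Ra} these theorems have separate proofs. Theorem \ref{t1} is reduced to an identity
in the group ring of a symmetric group, which is then extracted from the ungraded case in
\cite{Re}. Theorem \ref{t2} uses connections on complexes and the
Poincar\'e--Birkhoff--Witt (PBW) theorem. Theorem \ref{t3} passes through a second free Lie
algebra, generated by $L$, and the Dynkin idempotents. Markarian \cite{Ma} takes the PBW
property as the definition of an enveloping algebra and quotes the product formula from Lie
theory. Roberts and Willerton \cite{RW} prove a form of Theorem \ref{t3} for the Ext algebra
of the diagonal. The method of \cite{Ra} is extended to Lie pairs in \cite{CSX} and to dg
manifolds in \cite{CCN}.

The closest earlier work, and the simplest that we know, is that of Calaque and Grivaux
\cite{CG}. They show that an algebra with the PBW property in a tensor category is an
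enveloping algebra \cite[\S2]{CG}. For this they split each tensor power into symmetric and
partially antisymmetric parts, derive a recursion for the structure coefficients, and argue
by induction. They then prove the product formula separately, by an operadic method, for the
algebra given by their categorical PBW theorem \cite[\S3.1 and Appendix A]{CG}.

We prove the product formula first, for an \emph{arbitrary} bracket-preserving morphism to an
algebra in a tensor category (Lemma \ref{key}). In this generality it needs no enveloping
algebra, no PBW theorem and no Jacobi identity. Theorem \ref{t1} and Corollary \ref{c1} are
special cases. Theorem \ref{t3} follows by applying the lemma once to $\iota$ and once to
$f$. Thus one short calculation replaces both arguments of \cite{CG}. The geometric input,
that $\iota$ preserves brackets, comes from one explicit map out of a two-term complex.

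The same lemma gives the results on characteristic classes. For $f:\fg\to A$, let
$f^{(k)}:\fg^{\otimes k}\to A$ be $f^{\otimes k}$ followed by the product, with $f^{(0)}$ the
unit. Let $p:\Sym^k\fg\to\fg^{\otimes k}$ be the symmetrization and
$\pi:\fg^{\otimes k}\to\Sym^k\fg$ the projection. For a vector bundle $E$ with Atiyah class
$\alpha_E:\fg\to\End(E)$, put
\[
\tbt_k(E)=\alpha_E^{(k)},\qquad \tch_k(E)=\alpha_E^{(k)}\circ p .
\]
Their traces are the big Chern class $\bt_k(E)$ and the component $\ch_k(E)$ of the Chern
character, normalized as in \cite[\S8]{Ra}. Put $J=\bigoplus_k\iota^{(k)}$.

\begin{thm}\label{t4}
There is a unique morphism of algebras $\theta_E:U\to\End(E)$ in $\dplus$ with
$\theta_E\circ\iota=\alpha_E$. It satisfies
\[
\theta_E\circ J=\bigoplus_k\tbt_k(E),\qquad \theta_E\circ\hkr=\bigoplus_k\tch_k(E).
\]
Hence $\tr\circ\,\theta_E\circ J=\bigoplus_k\bt_k(E)$ and $\tr\circ\,\theta_E\circ\hkr=\ch(E)$.
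\end{thm}

Define $\Psi_k:\fg^{\otimes k}\to\Sym\fg$ by $\Psi_0=1$ and
$\Psi_{k+1}=\Theta_\fg\circ(\Psi_k\otimes\id)$. Let $\Psi_{kl}$ be its component in
$\Sym^l\fg$.

\begin{thm}\label{t5}
For every vector bundle $E$ and every $k$,
\[
\tbt_k(E)=\tch_k(E)\circ\pi+\sum_{l<k}\tch_l(E)\circ\Psi_{kl},\qquad
\bt_k(E)=\ch_k(E)\circ\pi+\sum_{l<k}\ch_l(E)\circ\Psi_{kl}.
\]
\end{thm}

\subsection{Structure of this paper}

Section \ref{s2} recalls what we need about $U$. Section \ref{s3} proves the key lemma and
Theorem \ref{t1}. Section \ref{s4} proves Theorem \ref{t2} and Corollary \ref{c1}. Section
\ref{s5} proves Theorem \ref{t3}, using only HKR, Lemma \ref{key} and Proposition
\ref{bracket}. Section \ref{s6} proves Theorems \ref{t4} and \ref{t5}.

\subsection*{Notation}

We write $\OO=\OO_X$ and $T=T_X$, and $\DD$ for the sheaf of differential operators. Tensor
products are over $\OO$. Algebras are associative and unital, and their morphisms preserve
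units. The bracket of an algebra is its graded commutator.

The category of bounded below complexes of $\OO$-modules is $\chplus$. The derived category
of all $\OO$-modules is $\dall$, and $\dplus$ is its full subcategory of bounded below
complexes with coherent cohomology. We may therefore check identities in $\dall$, which has
direct sums preserved by $\otimes^{\mathbf L}$. The local rings of $X$ have finite global
dimension, so $\otimes^{\mathbf L}$ agrees with $\otimes$ on complexes of flat modules.

\section{The complex of polydifferential operators}\label{s2}

In \'etale coordinates, a section of $U^n$ is an operator
\[
(a_1,\dots,a_n)\longmapsto\sum c_{I_1\dots I_n}\,\partial^{I_1}a_1\cdots\partial^{I_n}a_n ,
\]
with finitely many nonzero, uniquely determined coefficients in $\OO$. So the cup product
$(P\cup Q)(a_1,\dots,a_{i+j})=P(a_1,\dots,a_i)\,Q(a_{i+1},\dots,a_{i+j})$ makes $U$ the tensor
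algebra on the left $\OO$-module $U^1=\DD$. The Hochschild differential is an $\OO$-linear
derivation of this algebra, given on generators by
\begin{equation}\label{d}
dP(a,b)=a\,P(b)-P(ab)+P(a)\,b .
\end{equation}

The free Lie algebra $L$ is realized, as usual, as the graded Lie subalgebra of $U$ generated
over $\OO$ by $U^1$. Like $U$, it is locally free over $\OO$. For $P,Q\in U^1$ we have
$[P,Q]=P\cup Q+Q\cup P$. Brackets of vector fields below always have this meaning.

\begin{prop}\label{sub}
$L$ is a subcomplex of $U$.
\end{prop}

\begin{proof}
Let $P\in U^1$, and write $dP=\sum_iP_i\cup Q_i$ locally. By \eqref{d}, $dP$ is symmetric in
its two arguments, so $dP=\frac12\sum_i[P_i,Q_i]\in L$. Since $d$ is a derivation,
$dL\subset L$.
\end{proof}

Vector fields are cocycles by \eqref{d}, so $\beta$ and $\iota$ are maps of complexes. We use
the following classical result.

\medskip
\noindent\emph{The HKR theorem} (Yekutieli \cite[Theorem 4.8]{Ye}). The map
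$\hkr:\Sym\fg=\bigoplus_n\wedge^nT[-n]\to U$ given by
\[
Y_1\wedge\dots\wedge Y_n\longmapsto
\frac1{n!}\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,Y_{\sigma(1)}\cup\dots\cup Y_{\sigma(n)}
\]
is a quasi-isomorphism.

\section{The product formula}\label{s3}

\subsection{Multilinear formulas}

Let $\CC$ be a $\QQ$-linear symmetric monoidal category with countable direct sums preserved
by $\otimes$. Let $\fh$ be an object with a morphism $[\,,]:\fh\otimes\fh\to\fh$. Assume that
the symmetrizing idempotent of each $\fh^{\otimes n}$ splits. Call its image $\Sym^n\fh$, and
put $\Sym\fh=\bigoplus_n\Sym^n\fh$. Our two examples are $L$, in the category of complexes of
$\OO$-modules, and $(\fg,\alpha)$, in $\dall$.

We describe morphisms by multilinear formulas. A term in which each variable occurs exactly
once denotes the following morphism: permute the tensor factors into the order in which the
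variables are written, using the symmetry of $\CC$, and then apply the indicated operations.
For complexes, the permutation supplies the Koszul signs. Substitution and relabelling of
variables are valid because the symmetry is natural and coherent. A formula symmetric in
$z_1,\dots,z_n$ defines a morphism on $\Sym^n\fh$.

In this notation $\mu(z_1\cdots z_n\otimes y)=z_1\cdots z_ny$ and
\begin{equation}\label{omega}
\omega(z_1\cdots z_n\otimes y)=\sum_{r=1}^n z_1\cdots\widehat{z_r}\cdots z_n\otimes[z_r,y].
\end{equation}
Since $\omega$ lowers $n$, the series $\Theta=\mu\circ\frac{\omega}{1-e^{-\omega}}$ is a finite
sum on each $\Sym^n\fh\otimes\fh$. For a morphism $f:\fh\to A$ to an algebra in $\CC$, define
$I_f:\Sym\fh\to A$ by
\[
I_f(z_1\cdots z_n)=\frac1{n!}\sum_{\sigma\in S_n}f(z_{\sigma(1)})\cdots f(z_{\sigma(n)}).
\]
We say that $f$ \emph{preserves brackets} if $f([z,y])=f(z)f(y)-f(y)f(z)$.

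\subsection{The key lemma and the proof of Theorem \ref{t1}}

\begin{lem}\label{key}
If $f:\fh\to A$ preserves brackets, then $m_A\circ(I_f\otimes f)=I_f\circ\Theta$.
\end{lem}

\begin{proof}
Let $u,v$ be commuting variables. For $i+j=n$, let $\Phi(u^iv^j):\Sym\fh\otimes\fh\to A$ be
\[
z_1\cdots z_n\otimes y\longmapsto\sum_{\sigma\in S_n}
\underbrace{f(z_{\sigma(1)})\cdots f(z_{\sigma(i)})}_{i}\;f(y)\;
\underbrace{f(z_{\sigma(i+1)})\cdots f(z_{\sigma(n)})}_{j}
\]
on $\Sym^n\fh\otimes\fh$, and zero on the other summands. Extend $\Phi$ linearly, degree by
degree, to all $F\in\QQ[[u,v]]$. We claim that
\begin{equation}\label{three}
m_A\circ(I_f\otimes f)=\Phi(e^u),\qquad
I_f\circ\mu=\Phi\Bigl(\frac{e^u-e^v}{u-v}\Bigr),\qquad
\Phi(F)\circ\omega=\Phi\bigl((u-v)F\bigr).
\end{equation}

The first equation is the definition of $I_f$. For the second, sort the orderings of
$z_1,\dots,z_n,y$ by the position of $y$. This gives
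$I_f\circ\mu=\Phi\bigl(\sum_{i,j}u^iv^j/(i+j+1)!\bigr)$, and the series is $(e^u-e^v)/(u-v)$.

For the third, take $F=u^iv^j$ and $n=i+j+1$. Both sides vanish outside
$\Sym^n\fh\otimes\fh$. Choosing the index $r$ in \eqref{omega} and an ordering of the other
indices amounts to choosing $\sigma\in S_n$, with $\sigma(i+1)=r$. So $\Phi(F)\circ\omega$ is
given by
\[
\sum_{\sigma\in S_n}f(z_{\sigma(1)})\cdots f(z_{\sigma(i)})\;
f([z_{\sigma(i+1)},y])\;f(z_{\sigma(i+2)})\cdots f(z_{\sigma(n)}).
\]
Expanding the middle factor as a commutator gives $\Phi(u^{i+1}v^j)-\Phi(u^iv^{j+1})$, as
claimed.

By \eqref{three},
\[
I_f\circ\mu\circ\frac{\omega}{1-e^{-\omega}}
=\Phi\Bigl(\frac{e^u-e^v}{u-v}\cdot\frac{u-v}{1-e^{v-u}}\Bigr)
=\Phi(e^u)=m_A\circ(I_f\otimes f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{sub}, the inclusion $f:L\to U$ is a bracket-preserving map of complexes,
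and $I_f=I$. Apply Lemma \ref{key} in the category of complexes of $\OO$-modules.
\end{proof}

\noindent\emph{Remark.} The proof of Lemma \ref{key} is a multilinear form of the classical
calculation of the derivative of the exponential, in which $u$ and $v$ are left and right
multiplication by one element. Petracci \cite{Pe} encodes Lie operations on a symmetric
algebra by series in two commuting variables in a similar way.

\section{The Atiyah class and the bracket of $L$}\label{s4}

\subsection{Comparing the brackets}

For a vector bundle $E$ there is the symbol sequence
\[
0\longrightarrow E\longrightarrow\DD^{\le1}\otimes E\xrightarrow{\ \rho\ }T\otimes E\longrightarrow0 .
\]
The middle tensor product uses the right $\OO$-module structure of $\DD^{\le1}$, and $\OO$ acts
on it from the left. This sequence is dual to the jet sequence of $E^\vee$, and it represents
minus the Atiyah class of $E$ \cite[(1.1.4)]{Ka}. Accordingly, let
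\[
C(E)=\bigl[\,\DD^{\le1}\otimes E\xrightarrow{\ -\rho\ }T\otimes E\,\bigr]
\]
be placed in degrees $0$ and $1$. The inclusion $i:E\to C(E)$ is a quasi-isomorphism. If
$j:\fg\otimes E\to C(E)$ is the inclusion of the term of degree $1$, then
\[
\alpha_E=i^{-1}\circ j:\fg\otimes E\to E .
\]
This fixes our sign convention. The bracket $\alpha$ is $\alpha_T\otimes\id_{\OO[-1]}$. In other
words, let $C'$ be $C(T)$ moved to degrees $1$ and $2$, with the same differential. Then
$\alpha=i^{-1}\circ j$ for the inclusions $i:\fg\to C'$ and $j:\fg\otimes\fg\to C'$.

\begin{prop}\label{bracket}
In $\dall$ we have $\beta\circ\alpha=[\,,]\circ(\beta\otimes\beta)$. In particular $\iota$
preserves brackets.
\end{prop}

\begin{proof}
Define an $\OO$-linear map $\phi:C'\to L$ by
\[
\phi(P\otimes Z)=P\circ Z\ \text{ in degree }1,\qquad
\phi(Y\otimes Z)=[Y,Z]\ \text{ in degree }2 .
\]
For vector fields $Y,Z$, formula \eqref{d} and the Leibniz rule give
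\[
d(Y\circ Z)(a,b)=-Y(a)Z(b)-Z(a)Y(b)=-[Y,Z](a,b).
\]
Also $dZ=0$ and $d[Y,Z]=0$. Since $\DD^{\le1}=\OO\oplus T$, this shows that $\phi$ is a map of
complexes. By construction $\phi\circ i=\beta$ and
$\phi\circ j=[\,,]\circ(\beta\otimes\beta)$. Hence
$\beta\circ\alpha=\phi\circ j=[\,,]\circ(\beta\otimes\beta)$.
\end{proof}

The idea of reading $\alpha$ off from second order operators is due to Kapranov
\cite[Proposition 2.2.1]{Ka}.

\begin{proof}[Proof of Corollary \ref{c1}]
We have $\hkr=I_\iota$. Apply Lemma \ref{key} to $\iota$ in $\dall$.
\end{proof}

\subsection{Comparing the complexes}

The next proposition completes the proof of Theorem \ref{t2}. Its proof uses the eigenspaces
of an Adams operation, as in the Hodge decomposition of Gerstenhaber and Schack \cite{GS};
compare \cite[\S8]{Ra}.

\begin{prop}\label{qis}
The map $\beta$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
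Put $U_k=I(\Sym^kL)$. By Theorem \ref{t1}, the image of $I$ is stable under right
multiplication by $U^1$. It contains $U^0$, so $U=\sum_kU_k$.

Let $\Delta:U\to U\otimes U$ be the morphism of graded algebras with
$\Delta z=z\otimes1+1\otimes z$ for $z\in U^1$. This formula is preserved by commutators, so it
holds for all $z\in L$. Therefore $\psi=m\circ\Delta$ sends a product $z_1\cup\dots\cup z_k$ of
sections of $L$ to a sum of $2^k$ reorderings of it, with Koszul signs. Averaging over all
orderings shows that $\psi=2^k$ on $U_k$. These eigenvalues are distinct, so $U$ is the
direct sum of the subcomplexes $U_k$.

Now $\hkr$ maps $\Sym^k\fg$ into $U_k$, and its component for $k=1$ is $\beta:\fg\to U_1=L$. A
direct summand of a quasi-isomorphism is a quasi-isomorphism.
\end{proof}

\noindent\emph{Remark.} We did not need $I$ to be injective, but the standard coproduct
argument now gives this too. Let $q:U\to U_1=L$ be the projection and
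$\Delta^{(k)}:U\to U^{\otimes k}$ the iterated coproduct. Since $q(1)=0$, the map
$q^{\otimes k}\circ\Delta^{(k)}\circ I$ sends $z_1\cdots z_k$ to
$\sum_\sigma z_{\sigma(1)}\otimes\dots\otimes z_{\sigma(k)}$. So $I$ is injective on each
$\Sym^kL$, and is an isomorphism of complexes. Note also that Theorem \ref{t2} implies the
antisymmetry and the Jacobi identity for $\alpha$, neither of which we have assumed.

\section{The universal property}\label{s5}

\begin{proof}[Proof of Theorem \ref{t3}]
The morphism $\iota$ preserves brackets by Proposition \ref{bracket}, and $I_\iota=\hkr$ is
invertible in $\dall$. Let $f:\fg\to A$ preserve brackets.

\emph{Step 1 (uniqueness).} A morphism of algebras $\bar f$ with $\bar f\circ\iota=f$ satisfies
$\bar f\circ I_\iota=I_f$. So the only candidate is
\[
\bar f=I_f\circ I_\iota^{-1}.
\]
Restricting $\bar f\circ I_\iota=I_f$ to $\Sym^0\fg$ and $\Sym^1\fg$ shows that this candidate
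preserves the unit and satisfies $\bar f\circ\iota=f$.

\emph{Step 2 (multiplicativity).} Lemma \ref{key}, applied to $\iota$ and then to $f$, gives
\[
\bar f\circ m\circ(I_\iota\otimes\iota)=\bar f\circ I_\iota\circ\Theta_\fg
=I_f\circ\Theta_\fg=m_A\circ\bigl((\bar f\circ I_\iota)\otimes f\bigr).
\]
Cancelling $I_\iota$, we get $\bar f(x\,\iota(y))=\bar f(x)f(y)$ on $U\otimes\fg$. By
associativity,
\[
\bar f\bigl(x\,\iota(y_1)\cdots\iota(y_k)\bigr)=\bar f(x)\,f(y_1)\cdots f(y_k)
\quad\text{on }U\otimes\fg^{\otimes k}.
\]
Averaging over the orderings of $y_1,\dots,y_k$ gives
\[
\bar f\circ m\circ(\id\otimes I_\iota)=m_A\circ(\bar f\otimes I_f)
=m_A\circ(\bar f\otimes\bar f)\circ(\id\otimes I_\iota).
\]
Cancelling $I_\iota$ again, we get $\bar f\circ m=m_A\circ(\bar f\otimes\bar f)$.
\end{proof}

\noindent\emph{Remark.} The formula for $\bar f$ is forced, and it also appears in \cite{Ra} and
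\cite{CG}. The saving is in Step 2.

\section{The Chern character and the big Chern classes}\label{s6}

Let $E$ be a vector bundle, and regard $\alpha_E$ as a morphism $\fg\to\End(E)$. The next
proposition is due to Kapranov \cite[Proposition 1.2.2]{Ka}, and is quoted in \cite{Ra}. We
include a proof, by the bar resolution, to check it with our signs.

\begin{prop}\label{module}
The morphism $\alpha_E:\fg\to\End(E)$ preserves brackets.
\end{prop}

\begin{proof}
Let $M^n$ be the sheaf of $\OO$-valued polydifferential operators $Q(a_1,\dots,a_n;\xi)$, with
$a_i\in\OO$ and $\xi\in E^\vee$. With the differential
\begin{align*}
dQ(a_1,\dots,a_{n+1};\xi)={}&a_1Q(a_2,\dots,a_{n+1};\xi)
+\sum_{i=1}^n(-1)^iQ(\dots,a_ia_{i+1},\dots;\xi)\\
&+(-1)^{n+1}Q(a_1,\dots,a_n;a_{n+1}\xi),
\end{align*}
$M$ is a dg left $U$-module under the cup product. Its $0$-cocycles are the $\OO$-linear maps
$E^\vee\to\OO$, that is, the sections of $E$. Exactness in positive degrees is a local
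question, so to check it we may take $E=\OO$. Then
$hQ(a_1,\dots,a_{n-1};\xi)=(-1)^nQ(a_1,\dots,a_{n-1},\xi;1)$ satisfies $dh+hd=\id$ in positive
degrees. Thus $E\to M$ is a quasi-isomorphism, and $E$ becomes a $U$-module in $\dall$.

Map $C(E)$ to $M$ by $P\otimes e\mapsto(\xi\mapsto P\langle e,\xi\rangle)$ in degree $0$ and by
$Y\otimes e\mapsto Y\cup e$ in degree $1$. This is a map of complexes, because $d(Y\cup e)=0$ and
\[
a\,Y\langle e,\xi\rangle-Y\langle e,a\xi\rangle=-Y(a)\langle e,\xi\rangle .
\]
Its composite with $i$ is the inclusion $E\to M$, and its composite with $j$ is the cup
product $\fg\otimes E\to M$. So $\alpha_E$ is $\iota$ followed by the morphism of algebras
$U\to\End(E)$ that defines the action. Now use Proposition \ref{bracket}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Proposition \ref{module} and Theorem \ref{t3} give $\theta_E$. As it is a morphism of algebras,
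$\theta_E\circ\iota^{(k)}=\alpha_E^{(k)}$. This is the first formula. Composing with $p$ gives the
second, and taking traces gives the other two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Put $f=\alpha_E$. Lemma \ref{key} gives
$I_f\circ\Psi_{k+1}=m_{\End(E)}\circ\bigl((I_f\circ\Psi_k)\otimes f\bigr)$. By induction,
\[
I_f\circ\Psi_k=f^{(k)}=\tbt_k(E).
\]
The restriction of $I_f$ to $\Sym^l\fg$ is $\tch_l(E)$. Since $\Theta_\fg$ is $\mu$ plus terms of
lower symmetric degree, $\Psi_{kl}=0$ for $l>k$ and $\Psi_{kk}=\pi$. This proves the first
formula, and the second is its trace.
\end{proof}

\noindent\emph{Remark.} In \cite[\S9]{Ra} the recursion for $\Psi_k$ is carried out in tensor
powers, and $\pi$ is applied at the end. There $\omega$ is lifted by using \eqref{omega} on
ordered tensors, and $\mu$ by averaging the insertions of $y$. The projection $\pi$ intertwines
these lifts with $\omega$ and $\mu$. So the map written $\pi\circ\Psi_{kl}$ there is our
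$\Psi_{kl}$, and the two forms of Theorem \ref{t5} agree.

\end{document}
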